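\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{claim}{Claim}
\newenvironment{pfclaim}{\par\noindent\textsc{Proof of Claim.}}{\hfill$\blacktriangleleft$\par\medskip}

\newcommand{\MSO}{\mathtt{MSO}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Anc}{\mathsf{Anc}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\UB}{\mathsf{UB}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\inc}{\mathsf{in}}
\newcommand{\outc}{\mathsf{out}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cS}{\Sigma^{c}}
\newcommand{\cP}{\Pi^{c}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sse}{\subseteq}
\newcommand{\nada}{\varnothing}

\begin{document}

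\title[The modal $\mu$-calculus in the monadic hierarchy]{The modal $\mu$-calculus in the monadic hierarchy:\\ bounding the alternation of set quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janin and Lenzi left open whether the whole modal $\mu$-calculus fits into a single level of the quantifier alternation hierarchy of monadic second-order logic. We show that it does on all countably branching transition systems: there is one constant $k$ such that every $\mu$-formula is equivalent there to a monadic $\Sigma_k$ formula. On transition systems of arbitrary cardinality we show that three blocks of set quantifiers suffice, provided that first-order quantifiers may be placed among them. The question for prenex formulas on uncountably branching systems remains open.

The difficulty is that a strategy in a parity game is a set of edges, while the logic quantifies over sets of vertices. Our main tool is a coding theorem. For any well-order on a countable directed graph, the function sending each vertex to its least successor is definable from twelve sets of vertices, by a formula that depends neither on the graph nor on the order. It follows that a single monadic formula, without quantifiers over edges, defines the winning regions of all countable parity games.
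\end{abstract}

\maketitle

\section{Introduction}

A logic with dual operators is naturally stratified by counting how often these operators alternate. In the modal $\mu$-calculus~\cite{Koz} one counts alternations of least and greatest fixpoints. In monadic second-order logic ($\MSO$) one counts alternations of set quantifiers. Both hierarchies are strict, by results of Bradfield~\cite{Bra} and of Matz, Schweikardt \& Thomas~\cite{MST}. Since the $\mu$-calculus is exactly the bisimulation-invariant fragment of $\MSO$, as Janin \& Walukiewicz proved~\cite{JW}, one would like to know how the two hierarchies are related.

This question was taken up by Janin \& Lenzi~\cite{JL}. Modulo bisimulation, they identified monadic $\Sigma_1$ with the $\nu$-level of the $\mu$-calculus and monadic $\Sigma_2$ with its $\nu\mu$-level, and they showed that no such correspondence holds from $\Sigma_3$ onwards. They left open whether the entire $\mu$-calculus is contained in some fixed level $\Sigma_k$. The standard translation gives no such bound, since it spends a set quantifier on every fixpoint operator.

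\medskip\noindent\textbf{Strategies and sets of edges}
There is an obvious way to save quantifiers. A $\mu$-formula is true iff the existential player wins the associated parity game, and then she has a positional winning strategy~\cite{EJ,Mos}. So one may guess the strategy and check all plays that follow it. But a strategy is a set of edges. Accordingly, Dawar \& Gr\"adel~\cite{DG} define the winning regions of parity games, uniformly in the number of priorities, in \emph{guarded} second-order logic, which has quantifiers over such sets.

On sparse graphs, for instance those of bounded degree, sets of edges can be coded by sets of vertices. This is due to Courcelle~\cite{Cou}, with a correction and an extension to all cardinalities by Blumensath~\cite{Blu}. On such graphs a fixed level therefore suffices. Monadically definable strategies have also been obtained for special families of arenas~\cite{BT,DR}. On graphs in general, however, one cannot code all positional strategies: a complete graph on $n$ vertices carries $n^{n}$ of them, and only $2^{cn}$ choices of $c$ set parameters.

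\medskip\noindent\textbf{Aim}
Our purpose is to remove the sparsity assumption. Two ways of counting alternations are in use. In the \emph{prenex} hierarchy $(\Sigma_k)$, studied in~\cite{JL}, all set quantifiers precede a first-order formula. In the \emph{closed} hierarchy $(\cS_k)$ of Ajtai, Fagin \& Stockmeyer~\cite{AFS}, first-order quantifiers may occur anywhere and are not counted. We consider both.

\medskip\noindent\textbf{Main results \& proof method}
We prove the following.
\begin{enumerate}
\item[(a)] There is a constant $k$ such that, over countably branching Kripke models, every $\mu$-formula is equivalent to a $\Sigma_k$ formula (Theorem~\ref{t:prenex}).
\item[(b)] Over all Kripke models, every $\mu$-formula is equivalent to a $\cS_3$ formula (Theorem~\ref{t:closed}).
\item[(c)] A single $\MSO$ formula defines the winning regions of all countable parity games (Proposition~\ref{p:win}).
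\end{enumerate}
Both translations are effective. Thus the question of Janin and Lenzi has a positive answer for countably branching models, and its analogue for the closed hierarchy has a positive answer without restriction. We do not settle the prenex question for uncountably branching models, and we do not determine the least $k$ in~(a).

The proofs rest on a normal form for strategies: the winner can always move to the least successor in one fixed well-order of the positions. Strategies of this form can be coded by sets of vertices, even though the order itself cannot. This is Theorem~\ref{t:code}, our main technical result. To prove it we decompose the graph by a transfinite recursion. We then choose colourings that allow a formula to carry out one step of the recursion, and show that a whole run of it is described by two more sets.

\medskip\noindent\textbf{Overview}
Section~\ref{s:prel} fixes notation. In section~\ref{s:first} we establish the normal form and code its injective parts, which suffices for the closed hierarchy, treated in section~\ref{s:closed}. Section~\ref{s:code} proves the coding theorem, and section~\ref{s:prenex} applies it to the prenex hierarchy. We end with some consequences and open problems.

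\section{Preliminaries}\label{s:prel}

For background on the $\mu$-calculus and its games we refer to~\cite{BW}.

\begin{conv}
A \emph{graph} is a pair $(V,E)$ with $E\sse V\times V$, in which the set $E[v]$ of successors of each vertex $v$ is non-empty. `Countable' includes `finite'. Set variables always range over sets of vertices.
\end{conv}

\subsection{Parity games}

\begin{defi}
A \emph{parity game} consists of a graph $(V,E)$, a partition of $V$ into positions for the players $\exists$ and $\forall$, and a priority map $\Omega:V\to\omega$ of finite range. A play is an infinite path, in which each move is chosen by the player to whom the current position belongs. It is won by $\exists$ iff the largest priority occurring infinitely often is even. The set of positions from which a player $\Pi$ has a winning strategy is $\Win_\Pi$.

A \emph{subarena} is a set $X\sse V$ each element of which has a successor in $X$. The game can be restricted to any subarena. A \emph{$\Pi$-trap in $X$} is a subarena $Y\sse X$ in which no position for $\Pi$ has a successor in $X\setminus Y$.
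\end{defi}

\begin{fact}[\cite{EJ,Mos,Zie}]\label{f:pos}
In every parity game $V=\Win_\exists\cup\Win_\forall$. Each player $\Pi$ has one positional strategy that wins from all of $\Win_\Pi$, and $\Win_\Pi$ is a trap for the opponent.
\end{fact}

We view a game as a relational structure with the relation $E$, the preorder $\Omega(u)\le\Omega(v)$, and unary predicates for the positions for $\exists$, for the positions of odd priority, and for each individual priority.

\subsection{Monadic logic}

\begin{defi}
A $\Sigma_k$ \emph{formula} consists of $k$ alternating blocks of set quantifiers, the first one existential, followed by a first-order formula.

The classes $\cS_0=\cP_0$ consist of the first-order formulas. The class $\cS_{k+1}$ is the closure of $\cS_k\cup\cP_k$ under $\land$, $\lor$, first-order quantifiers and existential set quantifiers. The class $\cP_{k+1}$ is defined in the same way with universal set quantifiers.
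\end{defi}

Every $\MSO$ formula is equivalent to a $\Sigma_k$ formula for some $k$. We freely use that $\MSO$ can define the transitive closure of a definable relation, and can say that such a relation is a well-order.

\subsection{Formulas and games}

A Kripke model $\bbS$, with set of states $S$ and accessibility relation $R$, is \emph{countably branching} if every $R[s]$ is countable. We need the adequacy of the evaluation game in the following form.

\begin{fact}[see \cite{BW}]\label{f:eval}
From a $\mu$-formula $\xi$ one can compute a finite set $Q$, an element $q_0\in Q$, and quantifier-free formulas that define, for each Kripke model $\bbS$, a parity game $\mathcal E(\xi,\bbS)$ on $Q\times S$ with the following properties. The priority of $(q,s)$ depends only on $q$. A move from $(q,s)$ to $(q',s')$ is possible only if $s'=s$ or $sRs'$. Finally, $\bbS,s\Vdash\xi$ iff $(q_0,s)\in\Win_\exists$.
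\end{fact}

Here $Q$ consists of the subformulas of $\xi$ and two further symbols. These provide a losing loop for each player, to which that player may always move, so that there are no dead ends.

\begin{prop}\label{p:transfer}
From $\xi$ and an $\MSO$ formula $\theta(x)$ about games one can compute an $\MSO$ formula $\theta^\xi(x)$ such that $\bbS\models\theta^\xi(s)$ iff $\mathcal E(\xi,\bbS)\models\theta(q_0,s)$. If $\theta$ is in $\Sigma_k$ or in $\cS_k$, then so is $\theta^\xi$.
\end{prop}

\begin{proof}
Replace each set variable by a $Q$-indexed tuple of set variables, each first-order quantifier by a finite disjunction or conjunction over $Q$ of first-order quantifiers, and each atom by its quantifier-free definition.
\end{proof}

\section{First steps}\label{s:first}

This section introduces the strategies that we are going to code, and deals with the easy case of an injective strategy.

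\begin{defi}
Given a graph $(V,E)$ and a well-order $<$ of $V$, the \emph{least-successor function} is given by $\ell(a):=\min E[a]$.

Given a parity game and a positional strategy $f$ for $\exists$ that wins from all of $W:=\Win_\exists$, the \emph{strategy graph} $H_f$ is the graph on $W$ that has the edge $(v,f(v))$ at each position $v$ for $\exists$, and all outgoing edges at each position for $\forall$.
\end{defi}

The next two propositions are a version of the signature argument of Streett \& Emerson~\cite{SE} and Emerson \& Jutla~\cite{EJ}.

\begin{prop}\label{p:rank}
For each odd $i$ there is an ordinal-valued map $\rho_i$ on $W$ such that, for every edge $(v,v')$ of $H_f$ with $\Omega(v)\le i$, we have $\rho_i(v')\le\rho_i(v)$, with strict inequality if $\Omega(v)=i$.
\end{prop}

\begin{proof}
Write $v\gg v'$ if $H_f$ has a non-empty path from $v$ to $v'$ on which the largest priority, disregarding the last position, is $i$. Since $f$ is winning, there is no infinite sequence $v_0\gg v_1\gg\cdots$. Put $\rho_i(v):=\sup\{\rho_i(v')+1\mid v\gg v'\}$.
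\end{proof}

\begin{prop}\label{p:order}
Every parity game has a well-order of its positions for which $\ell$, as a strategy for $\exists$, wins from all of $\Win_\exists$.
\end{prop}

\begin{proof}
Fix $f$ as above. For odd $i$ let $\tau_i(v)$ list the values $\rho_j(v)$ for the odd $j\ge i$ up to the largest priority, in order of decreasing $j$. Compare such tuples lexicographically. Choose a well-order in which $W$ is an initial segment and $\tau_1$ is non-decreasing on $W$.

At a position $v\in W$ for $\exists$ we have $\ell(v)\le f(v)$. Hence $\ell(v)\in W$, and $\tau_i(\ell(v))\le\tau_i(f(v))$ for all $i$. So a play that starts in $W$ and follows $\ell$ stays in $W$. Along it, $\tau_i$ does not increase at priorities $\le i$ and decreases at priority $i$. Therefore no odd $i$ is the largest priority occurring infinitely often.
\end{proof}

\begin{prop}\label{p:inj}
There is a $\cP_1$ formula $\iota(a,x;A,B)$ with the following property. In any well-ordered graph, if $\ell$ is injective on $A$ and $B=\ell[A]$, then $\iota(a,x;A,B)$ holds iff $a\in A$ and $x=\ell(a)$.
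\end{prop}

\begin{proof}
Call $Y\sse A$ \emph{$a$-covered} if for all $b\in Y\setminus\{a\}$ and $z\in E[b]\cap B$ there is a $b'\in Y\setminus\{b\}$ with $z\in E[b']$. Let $\iota$ say that $a\in A$, that $x\in E[a]\cap B$, and that no $a$-covered set contains a vertex $b\ne a$ with $x\in E[b]$.

Suppose that $a\in A$ and $x=\ell(a)$, and let $Y$ be non-empty and $a$-covered. The element $b$ of $Y$ with the least value $\ell(b)$ must be $a$. Otherwise the choice $z=\ell(b)$ would give a $b'\in Y$ with $\ell(b')<\ell(b)$. Thus every $b\in Y\setminus\{a\}$ has $\ell(b)>x$, and so $x\notin E[b]$.

Now suppose that $a\in A$ and $x\in E[a]\cap B$, but $x=\ell(b)$ for some $b\in A\setminus\{a\}$. Let $Y$ be the least set that contains $a$ and, with any $c$, every $d\in A$ such that $\ell(d)\in E[c]$. Then $b\in Y$. To see that $Y$ is $a$-covered, take $d\in Y\setminus\{a\}$ and $z\in E[d]\cap B$. If $z=\ell(d)$, then $z$ is a successor of the vertex that brought $d$ into $Y$. If not, then $z=\ell(d')$ for some $d'\in Y\setminus\{d\}$. So $\iota$ fails.
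\end{proof}

\section{The closed hierarchy}\label{s:closed}

In this section there is no restriction on cardinalities.

\begin{thm}\label{t:closed}
There is an effective translation that maps each $\mu$-formula to a $\cS_3$ formula equivalent to it on all Kripke models.
\end{thm}

We start from Zielonka's description of winning regions by nested traps~\cite{Zie}; see also the trap-depth game of Grinshpun et al.~\cite{GPRT}. In that description both players choose sets. We shall arrange that $\exists$ only needs to name a single position.

\begin{defi}\label{d:good}
Fix a parity game, and a binary relation $R_i$ on $V$ for each odd $i$. No set is \emph{$(-1)$-good}. For $i\ge0$, a set $X$ is \emph{$i$-good} if it is a non-empty subarena with priorities $\le i$ and the following holds.
\begin{itemize}
\item If $i$ is even, every non-empty $\exists$-trap in $X$ that avoids priority $i$ is $(i-1)$-good.
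\item If $i$ is odd, then for every non-empty $\exists$-trap $Y$ in $X$ there is an $r$ such that $Y\cap R_i[r]$ is an $(i-1)$-good $\forall$-trap in $Y$.
\end{itemize}
\end{defi}

Soundness does not depend on the choice of the relations.

\begin{prop}\label{p:sound}
If $X$ is $i$-good, then $\exists$ wins from every position of the game restricted to $X$.
\end{prop}

\begin{proof}
We use induction on $i$. Suppose that the winning region $Y$ of $\forall$ in the restricted game is non-empty. It is an $\exists$-trap in $X$, and $\forall$ wins everywhere in the game restricted to $Y$. If $i$ is odd, the induction hypothesis gives a non-empty $\forall$-trap in $Y$ on which $\exists$ wins, a contradiction.

If $i$ is even, fix a positional winning strategy $g$ for $\forall$ on $Y$. From some $v\in Y$ no play that follows $g$ visits priority $i$, since otherwise some such play would visit it infinitely often. The positions on these plays from $v$ form a non-empty $\exists$-trap in $X$ that avoids $i$ and on which $\forall$ wins. This trap is $(i-1)$-good, contrary to the induction hypothesis.
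\end{proof}

For the converse we define the relations from parameters. Given sets $W$, $A_i$ and $B_i$, let $W_i$ be the set of positions in $W$ of priority $\le i$. Let $K_i$ consist of the edges $(v,v')$ inside $W_i$ such that $v$ is a position for $\forall$ or $\iota(v,v';A_i,B_i)$ holds. Let $R_i$ be the reflexive transitive closure of $K_i$.

\begin{prop}\label{p:complete}
Suppose that all priorities are at most $d$ and that $W=\Win_\exists$ is non-empty. Then the sets $A_i,B_i$ can be chosen so that $W$ is $d$-good.
\end{prop}

\begin{proof}
Take $\ell$ from Proposition~\ref{p:order} and put $H:=H_\ell$. Fix an odd $i$, and let $H_i$ be the restriction of $H$ to $W_i$. Take $\rho_i$ from Proposition~\ref{p:rank}, applied to $\ell$, and choose a well-order $<_i$ of $W_i$ along which $\rho_i$ is non-decreasing. Let $r(v)$ be the $<_i$-least position from which $v$ is reachable in $H_i$.

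The map $r$ does not increase along edges of $H_i$. Moreover $\rho_i(r(v))=\rho_i(v)$, because $r(v)\le_i v$ and $v$ is reachable from $r(v)$. Hence $r$ strictly decreases along edges of $H_i$ that start at priority $i$. Note also that $r$ is constant on every path from $r(v)$ to $v$.

For each $v\ne r(v)$ choose its predecessor on a shortest path from $r(v)$ to $v$. Let $A_i$ be the set of chosen predecessors that are positions for $\exists$, and put $B_i:=\ell[A_i]$. If $a\in A_i$ was chosen for $v$, then $v=\ell(a)$. So $\ell$ is injective on $A_i$. By Proposition~\ref{p:inj}, $K_i$ is a subgraph of $H_i$ that contains all the chosen edges. Thus for each value $r_0$ of $r$,
\begin{equation}\label{e:reach}
\{v\in W_i\mid r(v)=r_0\}\ \sse\ R_i[r_0]\ \sse\ \{v\in W_i\mid r(v)\le_i r_0\}.
\end{equation}

Call a set \emph{$\ell$-closed} if it contains $\ell(v)$ for each of its positions $v$ for $\exists$. We show by induction on $i\ge-1$ that every non-empty $\ell$-closed subarena $X\sse W_i$ is $i$-good. For $i=-1$ there is no such set. Every $\exists$-trap $Y$ in $X$ is again $\ell$-closed, which settles the case of even $i$.

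For odd $i$ and non-empty $Y$, let $r_0$ be the least value of $r$ on $Y$. By~\eqref{e:reach}, $Z:=Y\cap R_i[r_0]$ is the set of positions in $Y$ with value $r_0$. Each position in $Z$ has an $H_i$-edge into $Y$, and by minimality every such edge ends in $Z$. So $Z$ is an $\ell$-closed $\forall$-trap in $Y$ that avoids priority $i$, and the induction hypothesis applies. Finally, take $X=W$ and $i=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closed}]
Let $\theta_d(x)$ say that there are sets $W$ and $A_i,B_i$ (for odd $i\le d$) such that $x\in W$ and $W$ is a $d$-good $\forall$-trap in $V$. By Propositions~\ref{p:sound} and~\ref{p:complete}, $\theta_d$ defines $\Win_\exists$ in all games with priorities $\le d$.

The relation $K_i$ is $\cP_1$. So is $R_i(r,v)$, which is expressed by
\[
\forall T\,\bigl(r\notin T\ \lor\ v\in T\ \lor\ \exists u\,\exists u'\,(u\in T\land u'\notin T\land K_i(u,u'))\bigr).
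\]
Hence `$Z\ne Y\cap R_i[r]$' is $\cP_2$. The odd clause of Definition~\ref{d:good} has the form
\[
\forall Y\,\bigl(\alpha\ \lor\ \exists r\,\forall Z\,(Z\ne Y\cap R_i[r]\ \lor\ (\beta\land\text{$Z$ is $(i-1)$-good}))\bigr)
\]
with $\alpha$ and $\beta$ first-order. The even clause adds only a universal set quantifier. By induction `$i$-good' is $\cP_2$, and so $\theta_d$ is $\cS_3$. Now apply Fact~\ref{f:eval} and Proposition~\ref{p:transfer}.
\end{proof}

\section{Defining least successors}\label{s:code}

The formula $\theta_d$ alternates $\forall Y$ with $\exists r$ about $d/2$ times, and so it gives no bound in the prenex hierarchy. For such a bound we code the whole strategy.

\begin{thm}\label{t:code}
There is an $\MSO$ formula $\lambda(a,x;P_1,\dots,P_{12})$ in the vocabulary $\{E\}$ with the following property. For every countable graph and every well-order of its vertices there are sets $P_1,\dots,P_{12}$ such that $\lambda(a,x;P_1,\dots,P_{12})$ holds iff $x=\ell(a)$.
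\end{thm}

Throughout the section we fix a countable graph $(V,E)$ and a well-order $<$. What matters about the order is captured by the following relation.

\begin{defi}
Write $x\to y$ if $x\ne y$ and there is an $a$ with $\ell(a)=x$ and $y\in E[a]$. Let $\prec$ be the transitive closure of $\to$. It is contained in $<$, and so it is a well-founded partial order. Put $\up M:=\{y\mid x\preceq y\text{ for some }x\in M\}$, and write $\up x$ for $\up\{x\}$. An \emph{upset} is a set $M$ with $\up M=M$. A \emph{source} of a set is a $\prec$-minimal element of it.
\end{defi}

Upper bounds and minimality will always refer to $\prec$. We constantly use that
\[
\ell(a)\in E[a]\sse\up\ell(a).
\]
The plan is to define, for each vertex $x$, an upset $Z(x)$ of which $x$ is a source. Then $x=\ell(a)$ iff $x\in E[a]\sse Z(x)$.

\subsection{Forests}

In a \emph{forest}, each element has at most one parent and reaches a \emph{root} after finitely many steps from child to parent. We write $\Anc(s)$ for the set of proper ancestors of $s$. The \emph{subtree} of $s$ consists of $s$ and its descendants. A set $Q$ is \emph{ancestral} if $\Anc(s)\sse Q$ for all $s\in Q$.

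The following construction adapts Jung's normal spanning trees~\cite{Jun} and the path argument of Gy\'arf\'as~\cite{Gya}. The use of depth-first trees for monadic definitions goes back to Courcelle; see~\cite{Cou,Blu}.

\begin{prop}\label{p:forest}
Let $(D_s)_{s\in S}$ be a family of sets with $S$ countable. Then $S$ can be made into a forest, with any one prescribed element as a root, such that:
\begin{enumerate}
\item[(i)] for every point $x\in\bigcup_s D_s$ there is an $s$, the \emph{owner} of $x$, such that $x\in D_s$ and every $t$ with $x\in D_t$ lies in the subtree of $s$;
\item[(ii)] if $s$ has a parent, then this parent owns some point of $D_s$.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate $S$ in order type at most $\omega$. For a set $N$ of points, let $\Gamma_N$ be the undirected graph on $S$ in which distinct $s,t$ are adjacent iff $D_s\cap D_t\not\sse N$. We generate triples $(K,N,s)$, where $K$ is connected in $\Gamma_N$ and $s\in K$. For each component $K$ of $\Gamma_\nada$ we start with a triple $(K,\nada,s)$, taking for $s$ the prescribed element if it lies in $K$. These elements $s$ are the roots.

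Given $(K,N,s)$, put $N':=N\cup D_s$, and let $K'$ be a component of the subgraph of $\Gamma_{N'}$ induced on $K\setminus\{s\}$. Some edge of $\Gamma_N$ joins an element $t\in K'$ to $K\setminus K'$. A point outside $N$ that witnesses this edge must lie in $D_s$. So $K'$ contains $\Gamma_N$-neighbours of $s$. Among them choose a $t$ that is closest to the first element of $K'$, distances being measured in $\Gamma_{N'}$ within $K'$. Make $t$ a child of $s$ and generate $(K',N',t)$.

Every element is eventually chosen. If not, there is an infinite sequence of successive triples $(K_n,N_n,s_n)$ with $\bigcap_n K_n\ne\nada$. For large $n$ the first element $m$ of $K_n$ is constant, and $m\ne s_n$. Let $s_n,t_1,\dots,t_j=m$ be a shortest path in $\Gamma_{N_n}$ within $K_n$. Since $t_2,\dots,t_j$ are not adjacent to $s_n$, the path $t_1,\dots,t_j$ survives in $\Gamma_{N_{n+1}}$, and $t_1$ was a candidate for $s_{n+1}$. So the distance from $s_n$ to $m$ decreases forever, which is impossible.

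In a triple $(K,N,s)$, therefore, $K$ is the subtree of $s$, and $N=\bigcup_{t\in\Anc(s)}D_t$. By induction on depth, a point outside $N$ that lies in some $D_t$ with $t\in K$ lies in no $D_t$ with $t\notin K$. So $s$ owns the points of $D_s\setminus N$. This gives~(i), by taking $s$ of least depth with $x\in D_s$. It also gives~(ii), by the choice of the children.
\end{proof}

\subsection{Blocks}

We now decompose $V$ in stages indexed by ordinals. At each stage we have a family of pairwise disjoint non-empty sets, called \emph{blocks}. Each block $X$ comes with two pieces of data:
\begin{itemize}
\item its \emph{future} $F_X$, a set disjoint from $X$ such that $F_X$ and $X\cup F_X$ are upsets;
\item its \emph{patron} $\pi(X)$, which is either a symbol $*$ or a vertex $t$ for which a \emph{goal} $g(t)\in V$ has been chosen at an earlier stage.
\end{itemize}
At stage $0$ the only block is $V$, with future $\nada$ and patron $*$.

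\smallskip\noindent\emph{Successor stages.}
Let $X$ be a block. If $\pi(X)\ne*$ and $X$ has a source $s\preceq g(\pi(X))$, choose one such source and call it the \emph{heir} of $X$. Apply Proposition~\ref{p:forest} to the sets $D_s:=\up s\cap X$, where $s$ ranges over the sources of $X$, making the heir (if any) a root. Let $U(s)$ be the set of points owned by $s$. These sets partition $X$, and $s\in U(s)\sse\up s$. By Proposition~\ref{p:forest}(i),
\begin{equation}\label{e:anc}
\up(F_X\cup Q)=F_X\cup\bigcup_{q\in Q}U(q)\qquad\text{for every ancestral set $Q$ of sources of $X$.}
\end{equation}
Put $F(s):=\up(F_X\cup\Anc(s))$ and $Z(s):=F(s)\cup U(s)$. It follows from~\eqref{e:anc} that
\begin{equation}\label{e:Z}
\text{$Z(s)$ is an upset,}\qquad U(s)=\up s\setminus F(s),\qquad\text{$s$ is a source of $Z(s)$.}
\end{equation}
In particular $U(s)$ is \emph{convex}: it contains every vertex lying between two of its elements.

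If $s$ has a parent $t$, choose a goal $g(s)\in\up s\cap U(t)$, using Proposition~\ref{p:forest}(ii). Each non-empty set $U(s)\setminus\{s\}$ is a block of the next stage, with future $F(s)$. Its patron is $s$ if $s$ is not a root, $\pi(X)$ if $s$ is the heir of $X$, and $*$ otherwise.

\smallskip\noindent\emph{Limit stages.}
The blocks of a limit stage $\gamma$ are the non-empty intersections $X=\bigcap_{\alpha<\gamma}X_\alpha$, where $X_\alpha$ is a block of stage $\alpha$. Along such a sequence the futures increase and the upsets $X_\alpha\cup F_{X_\alpha}$ decrease. Put $F_X:=\bigcup_\alpha F_{X_\alpha}$. Then $X\cup F_X=\bigcap_\alpha(X_\alpha\cup F_{X_\alpha})$ is an upset, as required. The patron of $X$ is the eventual value of $\pi(X_\alpha)$ if there is one, and $*$ otherwise.

\smallskip
The blocks containing a given vertex $w$ shrink at every successor stage. So $w$ is a source of exactly one block $X(w)$, say at stage $\eta$. Thus $\Anc(w)$, $U(w)$, $F(w)$ and $Z(w)$ are defined for every vertex $w$, and it makes sense to ask whether $w$ is a root or an heir.

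For $\alpha\le\eta$, let $X_\alpha$ be the block of stage $\alpha$ that contains $w$, and let $s_\alpha$ be the owner of $w$ in it. We call $(s_\alpha)_{\alpha\le\eta}$ the \emph{lineage} of $w$. It lists the vertices $s$ with $w\in U(s)$, it ends in $w$, and
\begin{equation}\label{e:lin}
X_\alpha=\bigcap_{\beta<\alpha}\bigl(U(s_\beta)\setminus\{s_\beta\}\bigr),\qquad F_{X_\alpha}=\bigcup_{\beta<\alpha}F(s_\beta).
\end{equation}
Here the empty intersection is $V$.

\subsection{Chains}

Patrons and heirs will allow a formula to detect that the parent of a given source has not yet been dealt with. For this purpose we follow a chain from the source until it leaves its own part of the block.

\begin{defi}
Let $s$ be a non-root, and put $c_0:=s$. Given $I_\beta:=\{c_\gamma\mid\gamma<\beta\}$ with $\beta>0$, put $X^\beta:=\bigcap_{c\in I_\beta}(U(c)\setminus\{c\})$. By induction, this set is empty or a block with patron $s$. If it is a block with an heir, let $c_\beta$ be that heir. Otherwise stop, and put $\delta:=\beta$ and $C(s):=I_\delta$.
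\end{defi}

The sets $C(s)$ are pairwise disjoint, since an heir $c$ can belong to $C(s)$ only if $s=\pi(X(c))$.

\begin{prop}\label{p:chain}
Let $s$ be a non-root with parent $t$.
\begin{enumerate}
\item[(i)] We have $U(c)=\up c\cap U(s)$ for all $c\in C(s)$. For $0<\beta\le\delta$, the set $X^\beta$ consists of the strict upper bounds of $I_\beta$ that lie in $U(s)$.
\item[(ii)] For $0<\beta<\delta$, the vertex $c_\beta$ is a minimal strict upper bound of $I_\beta$ in $V$.
\item[(iii)] The set $C(s)$ has a minimal strict upper bound $u(s)$ in $V$ that belongs to $U(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows by induction on $\beta$: an heir $c_\beta$ is a root, and so $U(c_\beta)=\up c_\beta\cap X^\beta$. For~(ii), a strict upper bound of $I_\beta$ below $c_\beta$ would lie in $U(s)$ by convexity, and hence in $X^\beta$. But $c_\beta$ is a source of $X^\beta$.

For (iii), all elements of $C(s)$ are $\preceq g(s)$, and $g(s)\notin U(s)$. So there is a minimal strict upper bound $u(s)$ of $C(s)$ with $u(s)\preceq g(s)$. We have $u(s)\in\up s\sse F(t)\cup U(t)\cup U(s)$. It is not in the upset $F(t)$, which does not contain $g(s)$. If it were in $U(s)$, it would be in $X^\delta$. Then $X^\delta$ would have a source $\preceq g(s)$, and hence an heir, contrary to the definition of $\delta$.
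\end{proof}

The \emph{links} of $s$ are the pairs $(I_\beta,c_\beta)$ for $0<\beta<\delta$, together with $(C(s),u(s))$. In a link $(I,w)$, the set $I$ is non-empty and well-ordered by $\prec$, and $w$ is a minimal strict upper bound of it.

\subsection{The parameters}

We use two parameters for the set of roots and the set of heirs. The next three propositions provide the other ten.

\begin{prop}\label{p:trig}
There is a map $\col:V\to\{0,1\}$ with the following property. Call $a$ a \emph{trigger} of $w$ if $w\in E[a]$ and $\col(\ell(a))\ne\col(w)$. Whenever $w\in U(s)\setminus\{s\}$, the vertex $w$ has a trigger $a$ with $\ell(a)\in U(s)$.
\end{prop}

\begin{proof}
We define $\col(w)$ by recursion on $<$. The sets $U(s)$ with $w\in U(s)\setminus\{s\}$ are linearly ordered by inclusion. By convexity, each of them contains a vertex $x$ with $x\to w$. So there is a colour $i$ such that each of them contains such an $x$ of colour $i$. Put $\col(w):=1-i$.
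\end{proof}

The trigger relation is definable from two parameters, namely the sets on which $\col$ and $\col\circ\ell$ take the value $1$. We say that \emph{$w$ has a trigger in $Y$} if it has a trigger $a$ with $E[a]\sse Y$. In that case $\ell(a)\in Y$ and $\ell(a)\prec w$. Together with Proposition~\ref{p:trig}, this shows that for any block $X$,
\begin{equation}\label{e:source}
\text{$w\in X$ is a source of $X$ iff $w$ has no trigger in $X\cup F_X$.}
\end{equation}

\begin{prop}\label{p:known}
There are sets $A_1,A_2$, on each of which $\ell$ is injective, with the following property. Let $\lhd$ be the transitive closure of
\[
\{(\ell(a),y)\mid a\in A_1\cup A_2,\ y\in E[a],\ y\ne\ell(a)\}.
\]
Then $c\lhd w$ for every link $(I,w)$ and every $c\in I$.
\end{prop}

\begin{proof}
If $I$ has a greatest element $c$, then $c\to w$ by the minimality of $w$. Put into $A_1$ one vertex $a$ with $\ell(a)=c$ and $w\in E[a]$. Each $c$ arises in this way from at most one link, so $\ell$ is injective on $A_1$.

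Next, enumerate in order type at most $\omega$ the triples $(I,w,c)$ such that $(I,w)$ is a link, $I$ has no greatest element, and $c\in I$. For each triple in turn we choose a $\to$-path to $w$ from some $c'\in I$ with $c\preceq c'$. We require that its non-final vertices avoid the finite set $N$ of non-final vertices of the earlier paths.

This is possible. No $x\in N$ with $x\prec w$ is an upper bound of $I$, since it would be a strict one and $w$ is minimal. So for all sufficiently large $c'\in I$ there is no $x\in N$ with $c'\preceq x\prec w$, and any path from such a $c'$ to $w$ will do. For each edge $x\to y$ of the chosen path, put into $A_2$ one vertex $a$ with $\ell(a)=x$ and $y\in E[a]$. Then $\ell$ is injective on $A_2$.

Now for every link $(I,w)$ we have $c'\lhd w$ for cofinally many $c'\in I$. The proposition follows by induction on the order type of $I$.
\end{proof}

The relation $\lhd$ is contained in $\prec$. By Proposition~\ref{p:inj} it is definable from the four parameters $A_1$, $\ell[A_1]$, $A_2$ and $\ell[A_2]$.

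\begin{prop}\label{p:inout}
There are maps $\inc,\outc:V\to\{0,1,2\}$ such that for each non-root $s$:
\begin{enumerate}
\item[(i)] $\inc(w)=\outc(s)$ for every source $w$ of a block with patron $s$;
\item[(ii)] $\inc(u(s))\ne\outc(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the undirected graph on $V\cup\{*\}$ that joins each non-root $s$ to $\pi(X(u(s)))$. It has no loops, since every block with patron $s$ is contained in $U(s)$, while $u(s)\notin U(s)$. Each non-empty finite subgraph has at most as many edges as vertices, and so it has a vertex of degree at most $2$. Hence all finite subgraphs are $3$-colourable. By compactness the whole graph has a proper $3$-colouring $\kappa$. Put $\outc(w):=\kappa(w)$ and $\inc(w):=\kappa(\pi(X(w)))$.
\end{proof}

These two maps account for the last four parameters. From now on, \emph{definable} means definable from $E$ and the twelve parameters, by an $\MSO$ formula that does not depend on the graph or on the order.

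\subsection{Defining one stage}

We have no definition of the operator $\up$, and so we work with an approximation.

\begin{defi}
A set $Y$ is \emph{supported} by $M$ if each $w\in Y\setminus M$ has a trigger in $Y$. Let $\cl(M)$ be the union of all sets supported by $M$.
\end{defi}

\begin{prop}\label{p:cl}
The operator $\cl$ is definable, and $M\sse\cl(M)\sse\up M$. If $\up M\sse M\cup\bigcup_{q\in M}U(q)$, then $\cl(M)=\up M$.
\end{prop}

\begin{proof}
The set $M$ is supported by itself. If $Y$ is supported by $M$, then each $w\in Y\setminus M$ is strictly above another element of $Y$. So $Y\sse\up M$ by well-foundedness.

Under the extra hypothesis, each $w\in\up M\setminus M$ lies in $U(q)\setminus\{q\}$ for some $q\in M$. It therefore has a trigger $a$ with $\ell(a)\in U(q)$, and then $E[a]\sse\up M$. So $\up M$ is supported by $M$.
\end{proof}

The following test is the heart of the proof. The set $G$ should be thought of as generating the part of the graph that has already been dealt with.

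\begin{defi}
For sets $G$ and $I\ne\nada$, put $\UB(G,I):=\bigcap_{c\in I}\bigl(\cl(G\cup\{c\})\setminus\{c\}\bigr)$. A vertex $w$ \emph{follows $I$ over $G$} if $w\notin\cl(G)$, we have $c\lhd w$ for all $c\in I$, and $w$ has no trigger in $\UB(G,I)$.

A non-root $s$ is \emph{obstructed over $G$} if there are a set $I$ and a vertex $w$ such that:
\begin{itemize}
\item $I$ is linearly ordered by $\lhd$, with least element $s$;
\item each $c\in I\setminus\{s\}$ is an heir and follows $\{c'\in I\mid c'\lhd c\}$ over $G$;
\item $w$ follows $I$ over $G$, and $\inc(w)\ne\outc(s)$.
\end{itemize}
\end{defi}

All these notions are definable.

\begin{prop}\label{p:stage}
There are definable operations $F^*(X,F,s)$ and $U^*(X,F,s)$, taking two sets and a vertex to a set, such that $F^*(X,F_X,s)=F(s)$ and $U^*(X,F_X,s)=U(s)$ whenever $s$ is a source of a block $X$.
\end{prop}

\begin{proof}
Fix a block $X$. We first determine two situations in which the outcome of the test is known.

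\begin{claim}\label{c:obs}
If $s$ is a non-root and $C(s)\cup\{u(s)\}$ is disjoint from $\up G$, then $s$ is obstructed over $G$.
\end{claim}

\begin{pfclaim}
Let $(I,w)$ be a link of $s$. We show that $w$ follows $I$ over $G$. The first two conditions hold by Propositions~\ref{p:cl} and~\ref{p:known}. If $w$ had a trigger in $\UB(G,I)$, then this set would contain a vertex $x\prec w$. As $w\notin\up G$, we have $x\notin\up G$. Since $\cl(G\cup\{c\})\sse\up G\cup\up c$, it follows that $c\prec x$ for every $c\in I$. This contradicts the minimality of $w$.

By Proposition~\ref{p:inout}(ii), the set $C(s)$ and the vertex $u(s)$ now witness the obstruction.
\end{pfclaim}

\begin{claim}\label{c:free}
A non-root source $s$ of $X$ is not obstructed over $G:=F_X\cup\Anc(s)$.
\end{claim}

\begin{pfclaim}
For $c\in C(s)$ we have $F(s)\cup\up c=F(s)\cup U(c)$, by~\eqref{e:Z} and Proposition~\ref{p:chain}(i). So~\eqref{e:anc} and Proposition~\ref{p:cl} give
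\[
\cl(G)=F(s),\qquad\cl(G\cup\{c\})=F(s)\cup\up c.
\]

Suppose that $w$ follows $I_\beta$ over $G$, where $0<\beta\le\delta$. Then $w$ is a strict upper bound of $I_\beta$ in $\up s\setminus F(s)=U(s)$, and so $w\in X^\beta$. If $w$ were not a source of $X^\beta$, it would have a trigger $a$ with $\ell(a)\in X^\beta$, by Proposition~\ref{p:trig}. All elements of $E[a]$ would then be strict upper bounds of $I_\beta$, and hence lie in $\UB(G,I_\beta)$. This is excluded. So $w$ is a source of $X^\beta$.

Now suppose that $I$ and $w$ witness an obstruction. The set $I$ is well-ordered by $\lhd$ and begins with $c_0$. If its first $\beta$ elements form $I_\beta$, then its next element, if any, is a source of $X^\beta$ and an heir. So in that case $\beta<\delta$ and this element is $c_\beta$. By induction, $I=I_\beta$ for some $0<\beta\le\delta$. Hence $w$ is a source of the block $X^\beta$, whose patron is $s$. This gives $\inc(w)=\outc(s)$, a contradiction.
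\end{pfclaim}

Let $t$ be a source of $X$. Call a set $Q$ of sources of $X$ \emph{$t$-saturated} if it contains every source $s\ne t$ of $X$ such that either $s$ is a root, or $s$ is not obstructed over $F_X\cup Q'$ for some $Q'\sse Q$.

\begin{claim}\label{c:sat}
The least $t$-saturated set is the set $N_t$ of sources of $X$ outside the subtree of $t$.
\end{claim}

\begin{pfclaim}
Every $t$-saturated set contains each $s\in N_t$. This follows by induction on the depth of $s$, using Claim~\ref{c:free} with $Q'=\Anc(s)$.

To see that $N_t$ is $t$-saturated, let $s\ne t$ be a source outside $N_t$. Then $s$ has a parent $s'$, which is also outside $N_t$. Since $N_t$ is ancestral, \eqref{e:anc} shows that $\up(F_X\cup N_t)$ is disjoint from $U(s)\cup U(s')$. This union contains $C(s)\cup\{u(s)\}$. By Claim~\ref{c:obs}, $s$ is obstructed over $F_X\cup Q'$ for every $Q'\sse N_t$.
\end{pfclaim}

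By~\eqref{e:source} and Claim~\ref{c:sat}, the set $\Anc(s)$ is definable from $X$, $F_X$ and $s$. It consists of the sources $t\ne s$ for which some $t$-saturated set omits $s$. Finally, by~\eqref{e:anc} and Proposition~\ref{p:cl},
\[
F(s)=\cl(F_X\cup\Anc(s)),\qquad U(s)=\cl(F_X\cup\Anc(s)\cup\{s\})\setminus F(s).
\]
We take these descriptions as the definitions of $F^*$ and $U^*$.
\end{proof}

\subsection{Defining all stages}

A formula cannot simply iterate $F^*$ and $U^*$ along an ordinal. We show that it can guess the outcome of the iteration and then check each step.

\begin{defi}
Given sets $P$ and $L$, put for $p\in P$
\[
Z_p:=\cl(L\cup\{p\}),\qquad F_p:=\cl\bigl(\{q\in L\mid q\text{ has no trigger in }Z_p\}\bigr),\qquad U_p:=Z_p\setminus F_p.
\]
For $p,q\in P$ write $q<_Pp$ if $p\in U_q\setminus\{q\}$. The pair $(P,L)$ is a \emph{certificate} if $<_P$ is a strict well-order of $P$ and the following holds for every $p\in P$. With
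\[
X:=\bigcap_{q<_Pp}(U_q\setminus\{q\}),\qquad F:=\bigcup_{q<_Pp}F_q,
\]
the vertex $p$ has no trigger in $X\cup F$, and we have $F_p=F^*(X,F,p)$ and $U_p=U^*(X,F,p)$.
\end{defi}

Being a certificate is a definable property.

\begin{prop}\label{p:cert}
If $(P,L)$ is a certificate and $p\in P$, then $F_p=F(p)$ and $U_p=U(p)$. Every vertex belongs to $P$ for some certificate $(P,L)$.
\end{prop}

\begin{proof}
For the first statement we use induction on the position $\alpha$ of $p$ in $(P,<_P)$, proving in addition that $X(p)$ is a block of stage $\alpha$. By the induction hypothesis, the predecessors $q$ of $p$ are sources of blocks of the successive stages $\beta<\alpha$, and they satisfy $p\in U(q)\setminus\{q\}$. So they are the first $\alpha$ terms of the lineage of $p$. By~\eqref{e:lin}, $X$ is the block of stage $\alpha$ containing $p$, and $F=F_X$. By~\eqref{e:source}, $p$ is a source of $X$. Now apply Proposition~\ref{p:stage}.

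For the second statement, let $(s_\alpha)_{\alpha\le\eta}$ be the lineage of the given vertex, with blocks $X_\alpha$. Put
\[
P:=\{s_\alpha\mid\alpha\le\eta\},\qquad L_\alpha:=\bigcup_{\beta\le\alpha}\Anc(s_\beta),\qquad L:=L_\eta.
\]
Fix $\alpha$. By~\eqref{e:anc}, \eqref{e:lin} and induction, $F(s_\alpha)=\bigcup_{q\in L_\alpha}U(q)=\up L_\alpha$. Also $L\setminus L_\alpha\sse U(s_\alpha)\setminus\{s_\alpha\}$, so that
\[
\up(L\cup\{s_\alpha\})=Z(s_\alpha)=\bigcup\bigl\{U(q)\mid q\in L_\alpha\cup\{s_\alpha\}\bigr\}.
\]
Proposition~\ref{p:cl} therefore gives $\cl(L_\alpha)=F(s_\alpha)$ and $Z_{s_\alpha}=Z(s_\alpha)$.

Each $q\in L_\alpha$ is a source of some $X_\beta$ with $\beta\le\alpha$. By~\eqref{e:source} it has no trigger in $X_\beta\cup F_{X_\beta}$, a set that contains $Z(s_\alpha)$. On the other hand, each $q\in L\setminus L_\alpha$ has a trigger in $Z(s_\alpha)$, by Proposition~\ref{p:trig}. Hence $F_{s_\alpha}=\cl(L_\alpha)=F(s_\alpha)$, and $U_{s_\alpha}=U(s_\alpha)$.

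It follows that $s_\beta<_Ps_\alpha$ iff $\beta<\alpha$. The remaining conditions on a certificate hold by~\eqref{e:lin}, \eqref{e:source} and Proposition~\ref{p:stage}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:code}]
Let $\lambda(a,x)$ say that $x\in E[a]$, and that $E[a]\sse F_x\cup U_x$ for some certificate $(P,L)$ with $x\in P$. By Proposition~\ref{p:cert}, this means that $x\in E[a]\sse Z(x)$.

If $x=\ell(a)$, this condition holds because $Z(x)$ is an upset containing $x$. Conversely, if it holds, then $\ell(a)\in Z(x)$ and $\ell(a)\preceq x$. Since $x$ is a source of $Z(x)$, we get $x=\ell(a)$.
\end{proof}

\section{The prenex hierarchy}\label{s:prenex}

We can now prove our main result.

\begin{thm}\label{t:prenex}
There are a constant $k$ and an effective translation that maps each $\mu$-formula to a $\Sigma_k$ formula equivalent to it on all countably branching Kripke models.
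\end{thm}

The constant comes from one formula, which works for any number of priorities.

\begin{prop}\label{p:win}
There is an $\MSO$ formula $\win(x)$, not using the predicates for individual priorities, that defines $\Win_\exists$ in every parity game in which each position for $\forall$ has countably many successors.
\end{prop}

\begin{proof}
Given a $\forall$-trap $D$ in $V$ and a tuple $\bar P$ of twelve sets, let $T$ consist of the edges $(u,v)$ inside $D$ such that $u$ is a position for $\forall$, or $\lambda(u,v;\bar P)$ holds in the graph induced on $D$. Call a non-empty set $Y$ \emph{bad for $x$} if
\begin{itemize}
\item all its elements are $T$-reachable from $x$ and have the same odd priority, and
\item from each of them a non-empty $T$-path leads to $Y$ without visiting a higher priority.
\end{itemize}
A set that is bad for $x$ exists iff some infinite $T$-path from $x$ is lost by $\exists$. Let $\win(x)$ say that there are such $D$ and $\bar P$ for which $x\in D$, every position in $D$ has a $T$-successor, and no set is bad for $x$.

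If $\win(x)$ holds, then $\exists$ wins from $x$ by moving along $T$. Here it does not matter which relation $\lambda$ happens to define.

Conversely, let $x\in\Win_\exists$. Fix a positional winning strategy $f$, and let $D$ be the set of positions reachable from $x$ in $H_f$. This is a countable $\forall$-trap, and $\exists$ wins from $x$ in the game restricted to $D$. Apply Proposition~\ref{p:order} to the restricted game, and take $\bar P$ from Theorem~\ref{t:code}. The infinite $T$-paths from $x$ are then the plays that follow the winning strategy $\ell$. So $\win(x)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prenex}]
Fix $k$ such that $\win$ is equivalent to a $\Sigma_k$ formula $\theta$. If $\bbS$ is countably branching, then every position of $\mathcal E(\xi,\bbS)$ has countably many successors. By Fact~\ref{f:eval} and Propositions~\ref{p:transfer} and~\ref{p:win}, the $\Sigma_k$ formula $\theta^\xi$ is equivalent to $\xi$ on $\bbS$.
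\end{proof}

By the Janin--Walukiewicz theorem~\cite{JW}, every bisimulation-invariant $\MSO$ formula $\varphi(x)$ is equivalent to a $\mu$-formula. So we obtain the following collapse.

\begin{cor}
Every bisimulation-invariant $\MSO$ formula $\varphi(x)$ is equivalent to a $\cS_3$ formula on all Kripke models, and to a $\Sigma_k$ formula on all countably branching ones, where $k$ does not depend on $\varphi$.
\end{cor}

\section{Conclusions}

Although the fixpoint alternation hierarchy is strict, a bounded number of set quantifier alternations suffices to express the whole $\mu$-calculus. For the closed hierarchy we proved this on all models, and for the prenex hierarchy on the countably branching ones. The reason is that winning strategies can be taken to be least-successor functions, and that sets of vertices carry enough information to recover these.

\subsection*{Discussion}
\begin{enumerate}
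\item The constant $k$ is at least $3$. On the binary tree, monadic $\Sigma_2$ defines only B\"uchi languages~\cite{Len}, whereas the $\mu$-definable property that every path visits $p$ only finitely often is not B\"uchi~\cite{Rab}. In the closed hierarchy the optimal level is $2$ or $3$. Indeed, $\cS_1$ formulas define analytic classes of countable models, and well-foundedness, expressed by $\mu x.\Box x$, is not analytic.

\item Theorem~\ref{t:code} has consequences outside modal logic. Ordering the vertices of a connected countable undirected graph by their distance from a root, we obtain a spanning tree that is definable from sets of vertices. Applying the theorem to incidence graphs (with loops added at the vertices), we can definably choose a vertex from each non-empty edge of a countable hypergraph, using sets of vertices and of hyperedges as parameters. The orientation theorems of~\cite{Cou,Blu} require a bound on the size of the hyperedges, although the latter covers all cardinalities.

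\item There is no conflict with the undefinability of choice on the binary tree~\cite{GS}. We choose only from sets $E[a]$ that are named by vertices.
\end{enumerate}

\subsection*{Questions}
\begin{enumerate}
\item Does Theorem~\ref{t:code} hold for uncountable graphs? Countability was used only in Propositions~\ref{p:forest} and~\ref{p:known}. A positive answer would extend Theorem~\ref{t:prenex} to all Kripke models.
\item Can one take $k=3$ in Theorem~\ref{t:prenex}, and level $2$ in Theorem~\ref{t:closed}?
\end{enumerate}

\end{document}
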